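\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Sharp asymptotics of Calabi-Yau potentials in the intermediate complex structure limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
For the $n$-dimensional Calabi-Yau hypersurfaces $\{F_0\cdots F_m+tF=0\}$ with $1\leq m\leq n-1$, Y.~Li proved that the Calabi-Yau potential divided by $|\log|t||$ converges uniformly to a non-archimedean limit, given by an optimal transport problem. We show that the optimal rate of convergence is $O(1/|\log|t||)$, and we compute the next term. After an explicit shift of the variables, the optimal transport ansatz agrees with the undivided potential up to $O(|\log|t||^{-\kappa})$, uniformly on the whole manifold.
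\end{abstract}

\section{Introduction}

When polarised Calabi-Yau (CY) manifolds $(X_t,L)$ of dimension $n$ degenerate with an essential skeleton of dimension $m\geq1$, the potentials of their Ricci-flat metrics grow like $T=|\log|t||$. The leading term is governed by the non-archimedean (NA) CY metric of Boucksom-Favre-Jonsson \cite{BFJ}. This paper is about the remainder. The following is known.

\begin{itemize}
\item For the hypersurfaces (\ref{family}) below, Li \cite{Li} expressed the NA CY metric through an optimal transport problem, and proved that the remainder is $o(T)$ in the $C^0$-norm. This is what convergence in the $C^0$-hybrid topology amounts to.
\item Li \cite{Licanonical} then proved $C^0$-hybrid convergence for all polarised degenerations with $m\geq 1$. Neither theorem gives a rate. For $m=n$, see also the work on the metric SYZ conjecture in \cite{BlumLiu}\cite{LiSYZ}.
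\item For (\ref{family}), Li-Tosatti \cite{LTgeneric} upgraded the convergence of potentials to convergence of metrics on the generic region.
\item For families with $m=1$, the gluing construction of Sun-Zhang \cite{SunZhang} gives much finer information. Our results are therefore of interest chiefly for $m\geq2$.
\end{itemize}

We work in the setting of \cite{Li}. Let $M$ be a Fano manifold of dimension $n+1$ with $-K_M=(d_0+\ldots+d_m)L$, where $L$ is ample, the $d_i$ are positive integers, and $1\leq m\leq n-1$. Take $F_i\in H^0(M,d_iL)$ and $F\in H^0(M,-K_M)$ such that the divisors $E_i=(F_i=0)$ and $(F=0)$ are smooth and have normal crossings, and put
\begin{equation}\label{family}
X_t=\{F_0F_1\cdots F_m+tF=0\}\subset M,\qquad 0<|t|\ll1.
\end{equation}
The strata $E_I=\bigcap_{i\in I}E_i$ are connected by the Lefschetz theorem, and the deepest one $Y=E_0\cap\ldots\cap E_m$ is CY. Let $h$ be any smooth Hermitian metric on $L\to M$ whose curvature $\omega_h$ restricts to the Ricci-flat metric $\omega_Y$ on $Y$. Write the CY metric on $(X_t,L)$ as $\omega_{CY,t}=\omega_h+dd^c\Phi_t$, and set
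\[
y_i=-\log|F_i|_h,\qquad g=-\log|F|_h,\qquad\text{so that }\sum_0^m y_i=T+g\ \text{ on }X_t.
\]

The essential skeleton is the simplex $\Delta=\{x\in\R^{m+1}_{\geq0}:\sum x_i=1\}$, with its Lebesgue probability measure $\mu_0$. Put
\[
w(p)=1+\sum_0^m d_ip_i,\qquad \Delta^\vee=\{p\in\R^{m+1}:\max_ip_i=0,\ w(p)\geq0\}.
\]
We identify $\Delta^\vee$ with its image in $\R^{m+1}/\R(1,\ldots,1)$, which is a simplex. It carries the probability measure $\nu_0$ proportional to $w^{n-m}dp$. Let $u$ be the convex function on $\Delta$ whose gradient pushes $\mu_0$ to $\nu_0$, extended to $\R^{m+1}$ by
\begin{equation}\label{Legendre}
u^*(p)=\max_{x\in\Delta}\big(\langle p,x\rangle-u(x)\big),\qquad u(x)=\max_{p\in\Delta^\vee}\big(\langle p,x\rangle-u^*(p)\big).
\end{equation}
By \cite{Li}, the NA CY potential is $u(-\log|F_0|,\ldots,-\log|F_m|)$. Its natural counterpart on $X_t$ is the ansatz
\[
\phi_t=T\,u(y/T),
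\]
and the main theorem of \cite{Li} states that $\osc_{X_t}(\Phi_t-\phi_t)=o(T)$.

The next term involves $m+2$ constants. The stratum $Z_i=\bigcap_{j\neq i}E_j$ has a meromorphic volume form with a simple pole along $Y$. There is a unique scaling of the associated measure $\mu_{Z_i}$, and a unique number $a_i$, such that
\begin{equation}\label{defa}
\mu_{Z_i}(y_i\leq s)=s-a_i+O(e^{-s}),\qquad s\to+\infty.
\end{equation}
Let $\bar g$ be the average of $g$ over $(Y,\omega_Y)$, and put $a=(a_0,\ldots,a_m)$ and $b=\bar g-\sum a_i$.

\begin{thm}\label{mainthm}
Let $1\leq m\leq n-1$. There are constants $C,\kappa>0$ such that for all small $t$,
\[
\osc_{X_t}\left(\Phi_t-(T+b)\,u\Big(\frac{y-a}{T+b}\Big)\right)\leq CT^{-\kappa}.
\]
\end{thm}

Thus the CY Hermitian metric itself, and not only its $T$-th root, is determined up to a constant and a factor $1+O(T^{-\kappa})$. In particular we obtain the exact rate in the theorem of \cite{Li}.

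\begin{cor}\label{maincor}
Let $\gamma(p)=\langle a,p\rangle+b\,u^*(p)$. Then
\[
\lim_{t\to0}\ \osc_{X_t}(\Phi_t-\phi_t)=\osc_{\Delta^\vee}\gamma,
\]
and this limit is positive unless $a=0$ and $b=0$. Hence the $C^0$-hybrid convergence takes place at the rate $O(1/|\log|t||)$, and this rate is optimal.
\end{cor}

Replacing $F_i$ by $e^{a_i}F_i$ and $F$ by $e^{\bar g}F$ only reparametrises the family, changing $y$ to $y-a$ and $T$ to $T+b$. So Theorem \ref{mainthm} singles out one normalisation of the sections for which the ansatz $\phi_t$ has error tending to zero. For every other normalisation of their sizes the error has a nonzero limit.

The proof has three ingredients, and it uses no local models for the non-generic regions.
\begin{itemize}
\item We modify the ansatz so that its Monge-Amp\`ere (MA) density is bounded. The volume error then lies essentially in layers of width $\epsilon$ along the walls and the boundary of the skeleton. The constants $a,b$ are exactly what makes it cancel to first order.
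\item We prove a stability estimate for the complex MA equation which is \emph{linear} in a Morrey norm of the volume error. It replaces the H\"older type stability estimates in the style of Ko{\l}odziej \cite{Kolodziej} used in \cite{Li}, which lose a power.
\item To bound the Morrey norm, we show that Lipschitz functions for the CY metric descend to the skeleton with H\"older exponent strictly larger than $1/2$. The exponent $1/2$ would only just fail to suffice.
\end{itemize}
Energy estimates for the error between a CY potential and an optimal transport ansatz also appear, in the noncompact setting, in recent work of J.~Li and Y.~Liu \cite{LiLiu}. Other borrowed ideas are credited where they are used.

Section \ref{secOT} studies the optimal transport problem and a perturbation of it. Section \ref{secgeometry} expands the CY volume form to second order, and section \ref{secansatz} constructs the modified ansatz. Section \ref{secconvergence} proves the main results, and section \ref{secdiscussion} records what remains open.

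\begin{Notation}
We normalise $d^c$ so that $dd^c\log|z|=\delta_0$ on $\C$. Thus $dd^cy_i=d_i\omega_h-[E_i]$. We write $\mu_t$ for the CY probability measure on $X_t$, $e_i$ for the standard basis of $\R^{m+1}$, and $\one=\sum e_i$. The positive constants $C,c$ and the exponent $\kappa\in(0,1)$ may change from line to line. They never depend on $t$ or on the parameter $\epsilon$.
\end{Notation}

\section{The optimal transport problem}\label{secOT}

\subsection{Regularity}

Let $J$ be a smooth positive probability density on $\Delta$. Define $u_J$ and $u_J^*$ as in (\ref{Legendre}), with $J\mu_0$ in place of $\mu_0$. The function $u_J^*$ makes sense on $\R^{m+1}$, and $u_J^*(p+s\one)=u_J^*(p)+s$. A \emph{slope} of $u_J$ at $x\in\R^{m+1}$ is a point $p\in\Delta^\vee$ that attains the second maximum in (\ref{Legendre}).

\begin{thm}[Jhaveri-Savin {\cite[Thm 1.1 and section 2]{JS}}]
Suppose two probability densities on bounded convex domains are comparable to non-negative powers of the distance to the boundary. Then the optimal transport map between them is H\"older continuous up to the boundary.
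\end{thm}

On the quotient $\R^{m+1}/\R\one$ we have $w=\min_k(1+\sum_i d_i(p_i-p_k))$, which is comparable to the distance to $\partial\Delta^\vee$. We may therefore apply the theorem in both directions. It shows that $\nabla u_J:\Delta\to\Delta^\vee$ is a H\"older homeomorphism with inverse $\nabla u_J^*$. By invariance of domain,
\[
w(\nabla u_J(x))=0\iff x\in\partial\Delta.
\]
On $\Int\Delta$ the function $u_J$ is strictly convex, and its real MA measure has a positive, locally H\"older density. So $u_J\in C^2(\Int\Delta)$ by Caffarelli \cite{Caffarelli}. The \emph{chambers} are the disjoint open sets
\[
\Delta_k^J=\{x\in\Int\Delta:\ p=\nabla u_J(x)\text{ has }p_i<0\text{ for all }i\neq k\}.
\]
On $\Delta^J_k$ we have $p_k=0$, and the union of the chambers has full measure. For $J=1$ we omit $J$, and we fix a H\"older exponent $\alpha\in(0,1)$ for $\nabla u$.

\subsection{The extension to $\R^{m+1}$}

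The function $u_J$ is Lipschitz, and non-increasing in each variable. Since $0\leq\partial_iu_J^*\leq1$, it is independent of $x_i$ in the range $x_i\geq1$. In particular the value $x_i=+\infty$ causes no difficulty.

\begin{lem}\label{extension}
\begin{enumerate}
\item If $\sum x_i\geq1$, and $p$ is a slope of $u_J$ at $x$ with $w(p)>0$, then $x\geq\nabla u_J^*(p)\in\Int\Delta$ componentwise.
\item For $s>0$ and $x\in\Delta_k^J$ we have $u_J(x+se_k)=u_J(x)$. The sets $\Delta_k^J+se_k$, for $k=0,\ldots,m$, are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For small $\tau>0$ put $q=p-\tau e_i$. Then $q-(\max_j q_j)\one\in\Delta^\vee$. Since $\max_j q_j\leq0$ and $\sum x_j\geq1$, passing from $q$ to this point does not decrease $\langle q,x\rangle-u_J^*(q)$. Hence $\langle q,x\rangle-u_J^*(q)\leq\langle p,x\rangle-u_J^*(p)$. Now differentiate at $\tau=0$.

(2) Monotonicity gives $u_J(x+se_k)\leq u_J(x)$, and the reverse inequality holds because the slope $p$ at $x$ has $p_k=0$. Suppose $x+se_k=x'+se_l$ with $x'\in\Delta_l^J$ and $l\neq k$, and let $p'$ be the slope at $x'$. Then $0\leq\langle p-p',x-x'\rangle=s(p_l+p_k')<0$, which is absurd.
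\end{proof}

\begin{lem}\label{Taylor}
Let $x\in\R^{m+1}$ satisfy $\min x_i\geq-\delta$ and $\sum x_i\geq1-\delta$, where $\delta\geq 0$.
\begin{enumerate}
\item Every slope $p$ of $u$ at $x$ satisfies $w(p)\leq C(\min x_i+\delta)^\alpha$.
\item Let $x^0\in\Delta$ and $p^0=\nabla u(x^0)$, and suppose $\max(|x-x^0|,\delta)\leq\ell$. Then
\[
0\leq u(x)-\langle p^0,x\rangle+u^*(p^0)\leq C(\ell^{1+\alpha/2}+\delta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\sum x_i<1$, add $(1-\sum x_i)e_k$ to $x$, where $p_k=0$. Then $p$ is still a slope. Now use Lemma \ref{extension}(1), and the fact that $w\circ\nabla u$ is $\alpha$-H\"older and vanishes on $\partial\Delta$.

(2) We first claim that for each $x^1\in\Delta$, with $p=\nabla u(x^1)$, there is an index $k$ with $p_k=0$ and $x^1_k>0$. Otherwise $x^1_k=0$ for all $k$ in $K=\{k:p_k=0\}$. Then $p'=p-\tau\sum_{k\in K}e_k+\tau\one$ is also a subgradient of $u|_\Delta$ at $x^1$. For small $\tau>0$ we have $p'\in\Delta^\vee$ and $w(p')>0$. This forces $x^1=\nabla u^*(p')\in\Int\Delta$, a contradiction.

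Since $u$ is Lipschitz, we may assume that $\ell$ is small. At the cost of an error $C\delta$ we may replace $x$ by $x+\delta\one$, so that $x\geq0$ and $0\leq s:=\sum x_i-1\leq C\ell$. Apply the claim to the point $x^1$ obtained from $x^0$ by setting the coordinates less than $\sqrt\ell$ to zero and rescaling. We find $k$ with $x^0_k\geq\sqrt\ell$ and $|p^0_k|\leq C\ell^{\alpha/2}$. Then $x-se_k\in\Delta$, and
\[
u(x)\leq u(x-se_k)\leq\langle p^0,x\rangle-u^*(p^0)+s|p^0_k|+C\ell^{1+\alpha}.\qedhere
\]
\end{proof}

\subsection{A perturbed problem}

In section \ref{secansatz} we will shrink the simplex and pull the chambers apart, by a small amount $\epsilon$. Put
\[
\lambda=1-(m+2)\epsilon,\qquad\Lambda x=\epsilon\one+\lambda x.
\]
A point $x$ in the $k$-th chamber will be moved to $\Lambda x+\epsilon e_k=x+\epsilon\xi(x)$, where
\[
\xi(x)=\one-(m+2)x+e_k\quad\text{on }\Delta_k.
\]
The vector field $\xi$ is tangent to $\Delta$. We compensate for this displacement in advance by changing the density. Mollify $\xi$ at scale $\sqrt\epsilon$, and multiply by a standard cutoff which vanishes where $\dist(\cdot,\partial\Delta)\leq2\sqrt\epsilon$ and equals one where $\dist(\cdot,\partial\Delta)\geq3\sqrt\epsilon$. Call the result $\xi_\epsilon$, and set
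\[
J_\epsilon=1+\epsilon\dv\xi_\epsilon=1+O(\sqrt\epsilon).
\]
We write $u_\epsilon$ and $\Delta_k^\epsilon$ for the potential and the chambers of the probability density $J_\epsilon$.

\begin{lem}\label{perturbed}
For small $\epsilon$ the following hold.
\begin{enumerate}
\item On every ball $B$ of radius $\ell\leq C$, we have $\int_B|J_\epsilon-1|d\mu_0\leq C\epsilon\ell^{m-1}$.
\item $\osc_{\Delta^\vee}(u_\epsilon^*-u^*)\leq C\epsilon^\kappa$.
\item For $\chi\in C^2(\R^{m+1})$,
\[
\Big|\sum_k\int_{\Delta_k^\epsilon}\chi(\Lambda x+\epsilon e_k)J_\epsilon\,d\mu_0-\int_\Delta\chi\,d\mu_0\Big|\leq C\epsilon^{1+\kappa}\norm{\chi}_{C^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The field equal to $e_k$ on $\Delta_k$ is the a.e.\ limit of $(\nabla\theta_j)(\nabla u)$, where $\theta_j(p)=j^{-1}\log\sum_i e^{jp_i}$. These bounded fields have divergence $\mathrm{tr}(D^2\theta_j\,D^2u)\geq0$. Hence $\dv\xi\geq-C$ on $\Int\Delta$ in the sense of distributions. The negative part of $\dv\xi_\epsilon$ is thus at most $C\epsilon^{-1/2}$ within distance $3\sqrt\epsilon$ of $\partial\Delta$, and at most $C$ elsewhere. Its integral over $2B$ is $O(\ell^{m-1})$. For a cutoff $\chi$ adapted to $B\subset2B$, integration by parts also gives $|\int\chi\dv\xi_\epsilon|\leq C\ell^{m-1}$. These two bounds imply (1).

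(2) We use the duality argument of Ambrosio and Gigli \cite{Gigli}. Let $q=\nabla u_\epsilon$ and $D(x)=u(x)+u^*(q(x))-\langle q(x),x\rangle\geq0$. Since $u$ minimises $\int u\,d\mu_0+\int u^*d\nu_0$,
\[
\int DJ_\epsilon\,d\mu_0=\int(u-u_\epsilon)J_\epsilon\,d\mu_0+\int(u^*-u^*_\epsilon)\,d\nu_0\leq\int(u-u_\epsilon)(J_\epsilon-1)\,d\mu_0\leq C\epsilon.
\]
If $\dist(x,\partial\Delta)\geq\tau$, then testing the definition of $u^*(q)$ on the sphere of radius $\tau$ about $x$ gives $D(x)\geq\tau|q-\nabla u(x)|-C\tau^{1+\alpha}$. With $\tau=\sqrt\epsilon$ we obtain
\begin{equation}\label{gradientstability}
\norm{\nabla u_\epsilon-\nabla u}_{L^1}\leq C\epsilon^{\alpha/2}.
\end{equation}
As $u_\epsilon-u$ is uniformly Lipschitz, its oscillation on $\Delta$ is at most $C\epsilon^\kappa$. This gives (2).

(3) Define $\tilde\xi$ in the same way as $\xi$, using the chambers $\Delta_k^\epsilon$. By Taylor expansion and integration by parts, the difference in (3) equals
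\[
\epsilon\int\langle\nabla\chi,J_\epsilon\tilde\xi-\xi_\epsilon\rangle\,d\mu_0+O(\epsilon^2\norm{\chi}_{C^2}).
\]
Since $\nu_0$ has bounded density, the set where $\nabla u$ is within distance $\tau$ of a wall $\{p_k=p_l=0\}$ has $\mu_0$-measure at most $C\tau$. Together with (\ref{gradientstability}) this gives $\|\tilde\xi-\xi\|_{L^1}\leq C\epsilon^\kappa$. Together with the H\"older continuity of $\nabla u$ it gives $\norm{\xi-\xi_\epsilon}_{L^1}\leq C\epsilon^\kappa$.
\end{proof}

\section{Geometry of the hypersurfaces}\label{secgeometry}

From now until the proof of Corollary \ref{maincor}, we rescale the sections so that
\[
a_0=\ldots=a_m=0,\qquad\bar g=0.
\]
Theorem \ref{mainthm} then asserts that $\osc(\Phi_t-\phi_t)\leq CT^{-\kappa}$. We write $x=y/T$ and $R=(\log T)^2$, and call a quantity \emph{negligible} if it is $O(e^{-cR})$. Negligible quantities are smaller than any power of $1/T$. On $X_t$ we have $y_i\geq-C$ and $g\geq-C$.

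\subsection{Choice of the Hermitian metric}

The constants $a_i,\bar g$ depend only on $h|_Y$, and so does the validity of the theorem. Indeed, suppose we replace $h$ by $he^{-2\psi}$ with $\psi|_Y=0$. Then $\Phi_t$ becomes $\Phi_t-\psi$, and $\phi_t+\psi$ becomes
\[
\max_{p\in\Delta^\vee}\big(\langle p,y\rangle-Tu^*(p)+w(p)\psi\big).
\]
We have $|\psi|\leq Ce^{-\min y_i}$. By Lemma \ref{Taylor}(1), the maximisers before and after the change satisfy $w(p)\leq CT^{-\alpha}(\min y_i+C)^\alpha$. So $\Phi_t-\phi_t$ changes by $O(T^{-\alpha})$, and we are free to choose the extension of $h|_Y$.

\begin{lem}\label{degenerate}
There is an extension $h$ such that $\omega_h\geq0$ and $\omega_h^{n-m+1}=0$ on a neighbourhood of $Y$.
\end{lem}

A related use of the homogeneous MA equation near a submanifold is in \cite{RWN}.

\begin{proof}
Write $h|_Y=e^{-2\psi_Y}$ in local trivialisations. The Ricci-flat metric is real analytic. So $e^{2\psi_Y(z)}=\mathcal K(z,\bar z)$ for a holomorphic section $\mathcal K$ of $L\boxtimes\bar L$ near the diagonal of $Y\times\bar Y$. The diagonal is compact and totally real in $M\times\bar Y$, so it has a basis of Stein neighbourhoods \cite{Grauert}. By Cartan's Theorem B, $\mathcal K$ extends holomorphically to one of them. For $z\in M$ near $Y$, put
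\[
\psi(z)=\max_\zeta\big(\log|\mathcal K(z,\bar\zeta)|-\psi_Y(\zeta)\big),
\]
where $\zeta$ ranges over the points of $Y$ close to $z$.

For $z\in Y$, the function being maximised is $\psi_Y(z)$ minus half of Calabi's diastasis. It has a nondegenerate maximum at $\zeta=z$. Hence the maximiser $\zeta(z)$ is a smooth retraction onto $Y$, and $e^{-2\psi}$ is a smooth metric extending $h|_Y$. As a maximum of pluriharmonic functions, $\psi$ is psh. The fibre $\{\zeta(z)=\zeta_0\}$ is cut out by $\bar\partial_\zeta\log\mathcal K(z,\bar\zeta_0)=2\bar\partial\psi_Y(\zeta_0)$, which is holomorphic in $z$. So it is a complex submanifold of codimension $n-m$, and $\psi$ is pluriharmonic on it. The semipositive form $dd^c\psi$ therefore has rank at most $n-m$. Away from $Y$ we extend the metric arbitrarily.
\end{proof}

We fix this $h$. We also fix a K\"ahler form $\omega_M\in c_1(L)$ on $M$.

\subsection{Logarithmic coordinates}\label{seccoordinates}

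Cover $M$ by finitely many charts on which $L$ is trivial, and each of $F_0,\ldots,F_m,F$ is either a coordinate or invertible. In a given chart, let $z_i=F_i$ for $i\in I$ be those $F_i$ which are coordinates, and let $z'$ denote the remaining coordinates. Let $\Omega_t$ be the Poincar\'e residue volume form on $X_t$, and $|\Omega_t|^2$ its measure.

If $F$ is a coordinate, we can eliminate it using (\ref{family}). Then $\Omega_t$ is $t^{-1}$ times a bounded form in the other coordinates. The set $\{|\prod_I z_i|\leq\tau\}$ has Euclidean volume $O(\tau^2|\log\tau|^m)$, so
\begin{equation}\label{tail}
\int_{\{g\geq s\}}|\Omega_t|^2\leq Ce^{-2s}(T+s)^m\qquad\text{for large }s.
\end{equation}
Hence the integral of $1+g^2$ over $\{g\geq R\}$ is negligible. On the complement of this set, $x$ lies within distance $CR/T$ of $\Delta$.

Next put
\[
\hat y_k=T-\sum_{i\neq k}y_i,
\]
which equals $y_k-g$ on $X_t$. At each point with $g\leq R$, some $k$ satisfies $\hat y_k\geq T/(m+2)$. Wherever $\hat y_k$ is large, we have $k\in I$, and the equation of $X_t$ can be solved for $z_k$. Then $\log z_i$ for $i\in I\setminus\{k\}$, together with $z'$, are local coordinates on $X_t$. We call them \emph{logarithmic coordinates}. In these coordinates $z_k$ and its first derivatives are $O(e^{-\hat y_k})$, and
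\begin{equation}\label{localvolume}
\Omega_t=\big(A+O(e^{-\hat y_k})\big)\bigwedge_{i\in I\setminus\{k\}}d\log z_i\wedge dz'.
\end{equation}
Here $A$ is a nowhere vanishing holomorphic function of $(z_i)_{i\neq k}$ and $z'$, and the leading term is the residue form of $E_k$. The metric
\[
\omega_k=\omega_M+\sum_{i\neq k}dy_i\wedge d^cy_i
\]
is uniformly equivalent to the Euclidean metric of the logarithmic coordinates.

Consider the region of $X_t$ and the measure on it given by
\[
N_k=\{\hat y_k\geq R,\ y_i\geq R\text{ for }i\neq k\},\qquad
\mu^{(k)}=\frac{\omega_h^{n-m}\wedge\bigwedge_{i\neq k}dy_i\wedge d^cy_i}{(L^{n-m}\cdot Y)}.
\]
The region $N_k$ lies within distance $Ce^{-R}$ of $Y$. The map $(y_i)_{i\neq k}$ fibres it by torus bundles over $Y$.

\begin{lem}\label{fibres}
The map $(y_i)_{i\neq k}$ pushes $\mu^{(k)}$ forward to exactly the Lebesgue measure. The average of $g$ over each fibre is negligible. On $N_k$ we have $|\Omega_t|^2=c_0(1+O(e^{-R}))\mu^{(k)}$, with $c_0$ independent of $t$ and $k$.
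\end{lem}

\begin{proof}
By Lemma \ref{degenerate}, the form $\omega_h^{n-m}\wedge\bigwedge_{i\neq k}d^cy_i$ is closed near $Y$, away from $\bigcup_{i\neq k}E_i$. Its integral over a fibre does not change if we let $t\to0$ and then $y_i\to\infty$. So this integral equals $\int_Y\omega_Y^{n-m}=(L^{n-m}\cdot Y)$, which is the first claim.

In logarithmic coordinates, up to a relative error $O(e^{-R})$, the numerator of $\mu^{(k)}$ is $\omega_Y^{n-m}\wedge\bigwedge_{i\neq k}d\log|z_i|\wedge d^c\log|z_i|$. The last claim follows from (\ref{localvolume}), because $\omega_Y$ is Ricci-flat. Near its zero locus $F$ is one of the coordinates $z'$, so the fibre average of $g$ is $\bar g+O(e^{-R})$.
\end{proof}

\subsection{Volume form asymptote}

The next lemma refines, for our family, the convergence of measures proved by Boucksom-Jonsson \cite{BJ}. The normalisation $a=0$, $\bar g=0$ removes the term of order $1/T$.

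\begin{lem}\label{volume}
Let $R/T\leq\ell\leq C$. Let $\chi$ be supported in a ball of radius $\ell$ in $\R^{m+1}$, with $|\nabla^j\chi|\leq\ell^{-j}$ for $j=0,1,2$. Then
\[
\Big|\int_{X_t}\chi(x)\,d\mu_t-\int_\Delta\chi\,d\mu_0\Big|\leq C\frac{R^2}{T^2}\ell^{m-2}.
\]
Moreover $\mu_t=m!\,T^{-m}(1+O(R^2/T^2))\mu^{(k)}$ on $N_k$.
\end{lem}

\begin{proof}
It suffices to prove the inequality for $\tilde\mu_t=m!\,c_0^{-1}T^{-m}|\Omega_t|^2$ in place of $\mu_t$. Indeed, taking $\chi$ constant near $\Delta$ then shows that $\tilde\mu_t$ has mass $1+O(R^2/T^2)$. By a fixed partition of unity, we may assume that $x_k\geq1/(m+2)$ on the support of $\chi$. By (\ref{tail}), we may assume $|g|\leq R$ in all error terms.

We have $x_k=1-\sum_{i\neq k}x_i+g/T$. Hence
\[
\chi(x)=\chi_k+\chi_k'\,g/T+O(R^2/\ell^2T^2),
\]
where $\chi_k$ and $\chi_k'$ are the restrictions of $\chi$ and $\partial_k\chi$ to the hyperplane of $\Delta$, viewed as functions of $(x_i)_{i\neq k}$. By (\ref{localvolume}) the last term is supported on a set of measure $O(\ell^m)$, so its contribution is acceptable. We divide both $X_t$ and $\Delta$ according to the number of indices $i\neq k$ with $x_i<R/T$.

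If there is no such index, we are in $N_k$. By Lemma \ref{fibres}, the integrals of $\chi_k$ over the two regions agree, and the integral of $\chi_k'g$ vanishes, up to negligible errors.

If there are at least two, the relevant parts of $X_t$ and $\Delta$ both have measure $O(R^2T^{-2}\ell^{m-2})$.

Suppose there is exactly one, say $i$. The relevant parts have measure $O(RT^{-1}\ell^{m-1})$. We may therefore replace $\chi$ by the value of $\chi_k$ at $x_i=0$, since this changes it by $O(R/\ell T)$. The new integrand depends only on $(y_j)_{j\neq i,k}$. In this region the coordinates $z_j$ with $j\neq i$ are $O(e^{-R})$. By (\ref{localvolume}), up to a negligible relative error, $|\Omega_t|^2$ is the product of a multiple of $\mu_{Z_i}$ with the Haar measure in the variables $(z_j)_{j\neq i,k}$. The multiple can be read off near $Y$ from Lemma \ref{fibres}. Thus $(y_j)_{j\neq i,k}$ pushes $c_0^{-1}|\Omega_t|^2$ forward to $\mu_{Z_i}(y_i<R)$ times Lebesgue measure, up to a negligible error. By (\ref{defa}) and $a_i=0$, this factor is $R+O(e^{-R})$. It matches the length of the interval $0\leq y_i<R$ on the side of $\Delta$.
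\end{proof}

\section{Ansatz metrics}\label{secansatz}

Let $\epsilon_t=R^2/T$, and let $\epsilon_t\leq\epsilon\leq\epsilon_0$ for a small fixed $\epsilon_0$. It will be important that $\epsilon$ can be chosen independently of $t$. Define
\[
\Psi_\epsilon(p)=\lambda u_\epsilon^*(p)+\epsilon\sum_0^mp_i,\qquad
\tilde u_\epsilon(x)=\max_{p\in\Delta^\vee}\big(\langle p,x\rangle-\Psi_\epsilon(p)\big)=\lambda u_\epsilon(\Lambda^{-1}x),
\]
and put $\phi_{t,\epsilon}=T\tilde u_\epsilon(x)$. This is a Lipschitz function on $X_t$. By Lemma \ref{perturbed}(2),
\begin{equation}\label{crude}
\osc_{X_t}(\phi_{t,\epsilon}-\phi_t)\leq T\osc_{\Delta^\vee}(\Psi_\epsilon-u^*)\leq CT\epsilon^\kappa.
\end{equation}

\begin{prop}\label{ansatz}
The function $\phi_{t,\epsilon}$ is $\omega_h$-psh, and $(\omega_h+dd^c\phi_{t,\epsilon})^n=(L^n)\rho\,\mu_t$ with $0\leq\rho\leq C$. The volume error $\sigma=(\rho-1)\mu_t$ has the following properties.
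\begin{enumerate}
\item For every ball $B\subset\R^{m+1}$ of radius $\ell\in[\epsilon,C]$, we have $|\sigma|(x^{-1}(B))\leq C\epsilon\ell^{m-1}$. In particular $|\sigma|(X_t)\leq C\epsilon$.
\item For $\chi\in C^2(\R^{m+1})$, we have $|\int\chi(x)\,d\sigma|\leq C\epsilon^{1+\kappa}\norm{\chi}_{C^2}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $p\in\Delta^\vee$ we have
\[
\omega_h+dd^c\langle p,y\rangle=w(p)\omega_h-\sum p_i[E_i].
\]
This is positive near $Y$, and positive everywhere if $w(p)=0$. The coordinates of $\Lambda^{-1}x$ sum to $1+(\epsilon+g/T)/\lambda>1$. So by Lemma \ref{extension}(1), on the open set $\{\min y_i<\epsilon T\}$ only the slopes with $w(p)=0$ contribute to the maximum. The complement of this set is close to $Y$. Hence $\phi_{t,\epsilon}$ is $\omega_h$-psh.

Let $G_k\subset X_t$ be the open set where $(x_i)_{i\neq k}$ agree with the corresponding coordinates of $\Lambda x'$ for some $x'\in\Delta_k^\epsilon$. On $G_k$,
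\begin{equation}\label{displacement}
x=\Lambda x'+(\epsilon+g/T)e_k.
\end{equation}
The set $G_k$ is a union of fibres of $N_k$. By Lemma \ref{extension}(2) the $G_k$ are disjoint, and $\phi_{t,\epsilon}=\lambda Tu_\epsilon(x')$ on $G_k$. This is a $C^2$ function of $(y_i)_{i\neq k}$, with gradient $p=\nabla u_\epsilon(x')$. So, as in \cite[section 5]{Li},
\[
\omega_h+dd^c\phi_{t,\epsilon}=w(p)\omega_h+\sum_{i,j\neq k}\frac{\partial p_i}{\partial y_j}dy_i\wedge d^cy_j.
\]
The two terms have rank at most $n-m$ and $m$, so the binomial expansion has a single term:
\[
(\omega_h+dd^c\phi_{t,\epsilon})^n=\frac{n!}{(n-m)!}(L^{n-m}\cdot Y)\,w(p)^{n-m}\det\Big(\frac{\partial p_i}{\partial y_j}\Big)\mu^{(k)}.
\]
We have
\[
\int_{\Delta^\vee}w^{n-m}dp=\frac{(n-m)!}{n!}\frac{\sum d_i}{\prod d_i},\qquad (L^n)=\frac{\sum d_i}{\prod d_i}(L^{n-m}\cdot Y).
\]
The equation for $u_\epsilon$ therefore gives
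\begin{equation}\label{exactMA}
(\omega_h+dd^c\phi_{t,\epsilon})^n=(L^n)\,m!\,(\lambda T)^{-m}J_\epsilon(x')\,\mu^{(k)}\quad\text{on }G_k.
\end{equation}
By Lemma \ref{fibres}, $x'$ pushes this measure forward to exactly $(L^n)J_\epsilon\mu_0$ on $\Delta^\epsilon_k$. The sets $G_k$ thus carry the whole mass $(L^n)$, and there is no mass elsewhere. By Lemma \ref{volume},
\begin{equation}\label{density}
\rho=J_\epsilon(x')+O(\epsilon)\ \text{ on }G_k,\qquad\rho=0\ \text{ outside }\bigcup G_k.
\end{equation}

For (2), use (\ref{displacement}) to expand $\chi(x)$ to first order in $g/T$. The fibre averages of $g$ are negligible, so
\[
\int\chi(x)\rho\,d\mu_t=\sum_k\int_{\Delta_k^\epsilon}\chi(\Lambda x'+\epsilon e_k)J_\epsilon\,d\mu_0+O(R^2T^{-2}\norm{\chi}_{C^2}).
\]
Now apply Lemmas \ref{perturbed}(3) and \ref{volume}, noting that $R^2/T^2\leq\epsilon^2$.

For (1), let $\chi$ be a cutoff adapted to $B\subset2B$. On $G_k$ we have $|x-x'|\leq C\epsilon$ outside the negligible set $\{g\geq R\}$. By Lemma \ref{perturbed}(1), the integral $\int\chi(x)\rho\,d\mu_t$ differs from $\int\chi\,d\mu_0$ by $O(\epsilon\ell^{m-1})$. By Lemma \ref{volume}, so does $\int\chi(x)\,d\mu_t$. Hence $|\int\chi(x)\,d\sigma|\leq C\epsilon\ell^{m-1}$. By (\ref{density}) and Lemma \ref{perturbed}(1), the positive part also satisfies $\int\chi(x)\,d\sigma_+\leq C\epsilon\ell^{m-1}$. We conclude using $|\sigma|=2\sigma_+-\sigma$.
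\end{proof}

\section{Convergence of the CY potential}\label{secconvergence}

\subsection{A linear stability estimate}

We combine the energy inequality from Calabi's uniqueness argument with the De Giorgi-Stampacchia iteration \cite{Stampacchia}. The point is that the Dirichlet form of the Ricci-flat metric controls both the upper and the lower bound.

\begin{prop}\label{stability}
Let $(X,\omega)$ be a compact Ricci-flat K\"ahler manifold of dimension $n\geq2$ and diameter at most $D$, where $D\geq1$. Let $\mu$ be its normalised volume measure. Let $v$ be a Lipschitz $\omega$-psh function with $(\omega+dd^cv)^n=\rho\,\omega^n$ and $\rho\in L^\infty$, and put $\sigma=(\rho-1)\mu$. Suppose that for some $\epsilon>0$ and $0<\beta\leq1$, all balls of radius $r\leq D$ satisfy
\begin{equation}\label{Morrey}
|\sigma|(B(z,r))\leq\epsilon\,r^{\beta-2}\mu(B(z,r)).
\end{equation}
Then $\osc v\leq C\epsilon$. Suppose in addition that for some $0<\eta\leq1$, all Lipschitz functions $f$ satisfy
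\begin{equation}\label{weak}
\Big|\int f\,d\sigma\Big|\leq\epsilon\eta\Lip(f).
\end{equation}
Then $\osc v\leq C\epsilon\eta^\kappa$. The constants $C,\kappa$ depend only on $n,D,\beta$.
\end{prop}

\begin{proof}
Norms are taken with respect to $\mu$. We use the following standard consequences of $\mathrm{Ric}\geq0$ (see \cite{LiYau}). The measure $\mu$ is doubling, with $\mu(B(z,r))\geq cr^{2n}$ for $r\leq D$. The Poincar\'e inequality holds with a uniform constant. The heat semigroup $H_s$ satisfies $|\nabla H_sf|^2\leq H_s|\nabla f|^2$, and its kernel satisfies
\[
H_s(z,z')\leq\frac{C}{\mu(B(z,\sqrt s))}e^{-\dist(z,z')^2/5s}\leq C\max(1,s^{-n}).
\]

\emph{Step 1: energy.} Write $\omega_v=\omega+dd^cv$. For smooth non-decreasing $\chi$, Bedford-Taylor integration by parts gives
\[
\int\chi(v)(\omega^n-\omega_v^n)=\sum_{j=0}^{n-1}\int\chi'(v)\,dv\wedge d^cv\wedge\omega_v^j\wedge\omega^{n-1-j}\geq\int\chi'(v)\,dv\wedge d^cv\wedge\omega^{n-1}.
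\]
By approximation we deduce
\begin{equation}\label{energy}
\norm{\nabla v}_2^2\leq C\Big|\int v\,d\sigma\Big|,\qquad\norm{\nabla(\pm v-s)_+}_2^2\leq C\int(\pm v-s)_+\,d|\sigma|.
\end{equation}

\emph{Step 2: a trace inequality.} Let $\nu=\mu+|\sigma|/\epsilon$, so that $\nu(X)\leq C$. Summing (\ref{Morrey}) over dyadic balls against the Gaussian bound gives
\begin{equation}\label{heat}
H_s\nu\leq Cs^{\beta/2-1},\qquad0<s\leq1.
\end{equation}
For a Borel set $E$ we also have $H_s(1_E\nu)\leq C\nu(E)\max(1,s^{-n})$. Split the following integral at $s=(\nu(E)/\nu(X))^{1/n}$, using (\ref{heat}) for smaller $s$. With $\theta=\beta/2n$ we get
\[
\norm{1_E\nu}_{H^{-1}}^2=\int_0^\infty e^{-s}\int_EH_s(1_E\nu)\,d\nu\,ds\leq C\nu(E)^{1+\theta}.
\]
Hence $\int_E|f|\,d\nu\leq C\nu(E)^{(1+\theta)/2}\norm{f}_{H^1}$ for all $f\in H^1$.

\emph{Step 3: iteration.} Normalise $v$ to have median zero for $\mu$. For $s\geq0$ put $f_s=(v/\epsilon-s)_+$ and $\mathcal A(s)=\int f_s\,d\nu$. Since $f_s$ vanishes on half of the measure, the Poincar\'e inequality and (\ref{energy}) give $\norm{f_s}^2_{H^1}\leq C\mathcal A(s)$. Step 2 now yields
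\[
\mathcal A(s)\leq C\nu(v>\epsilon s)^{1+\theta}=C(-\mathcal A'(s))^{1+\theta}\quad\text{for a.e. }s.
\]
So $\mathcal A$ vanishes for $s\geq C\mathcal A(0)^{\theta/(1+\theta)}$. We also have $\mathcal A(0)\leq C$, and $\mathcal A(0)\leq C\norm{\nabla v}_2/\epsilon$ by Step 2. The same argument applies to $-v$. Since $\nu\geq\mu$,
\begin{equation}\label{interpolation}
\osc v\leq C\epsilon\min\big(1,\norm{\nabla v}_2/\epsilon\big)^{\theta/(1+\theta)}.
\end{equation}

\emph{Step 4: cancellation.} For $s\leq1$ we have $\Lip(H_sv)\leq Cs^{-n/2}\norm{\nabla v}_2$. Expand in eigenfunctions, and use the inequality $(1-e^{-\tau})^2\leq1-e^{-\tau}$ and (\ref{heat}). This gives
\[
\Big|\int(v-H_sv)\,d\sigma\Big|^2\leq\norm{\nabla v}_2^2\int_0^s\!\!\int H_\tau\sigma\,d\sigma\,d\tau\leq C\epsilon^2s^{\beta/2}\norm{\nabla v}_2^2.
\]
By (\ref{energy}) and (\ref{weak}), it follows that $\norm{\nabla v}_2\leq C\epsilon(s^{\beta/4}+\eta s^{-n/2})$. Take $s=\eta^{1/n}$, and substitute into (\ref{interpolation}).
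\end{proof}

We apply this with $\omega=\omega_{CY,t}/T$ and $v=(\phi_{t,\epsilon}-\Phi_t)/T$. The diameter of $(X_t,\omega_{CY,t}/T)$ is bounded independently of $t$, by Li-Tosatti \cite[Thm 1.1]{LTdiameter}. From now on, $B(z,r)$ and Lipschitz constants on $X_t$ refer to this metric. A first application already gives a power rate.

\begin{cor}\label{apriori}
After adding a constant to $\Phi_t$, we have $|\Phi_t-\phi_t|\leq CT^{1-\kappa}$.
\end{cor}

\begin{proof}
Take $\epsilon=\epsilon_t$. By Prop.~\ref{ansatz} we have $|\sigma|\leq C\mu_t$ and $|\sigma|(X_t)\leq C\epsilon$. Hence
\[
|\sigma|(B(z,r))\leq C\min(1,\epsilon r^{-2n})\mu_t(B(z,r))\leq C\epsilon^{1/2n}r^{-1}\mu_t(B(z,r)).
\]
Apply Prop.~\ref{stability} with $\beta=1$, and then (\ref{crude}).
\end{proof}

\subsection{Lipschitz functions descend to the skeleton}

To do better we must compare CY balls with subsets of $\Delta$. Put $r_t=RT^{-1/2}=\sqrt{\epsilon_t}$.

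\begin{prop}\label{descent}
There is $\beta\in(0,1)$ with the following property. For every $1$-Lipschitz function $f$ on $X_t$ there is a measurable function $\bar f:\R^{m+1}\to[\min f,\max f]$ such that
\[
|\bar f(x)-\bar f(x')|\leq C\big(|x-x'|^{(1+\beta)/2}+r_t\big),
\]
and $|f-\bar f\circ x|\leq Cr_t$ outside a set of negligible $\mu_t$-measure. All constants are independent of $f$.
\end{prop}

The proof rests on the inequality $df\wedge d^cf\leq C\omega_{CY,t}/T$ and on bounds for the mass of $\omega_{CY,t}$. The cohomological method for mass bounds comes from \cite{LTdiameter}. The exponential integrability of such functions $f$ is familiar from the complex Sobolev space of Dinh-Sibony; see \cite{Vu}.

Let $\theta$ be a smooth convex function with $-2\leq\theta'\leq0$, such that $\theta(y_j)$ is smooth on $M$. Then $C\omega_M+dd^c\theta(y_j)$ is a K\"ahler form in a fixed class, and it dominates $\omega_M+\theta''(y_j)\,dy_j\wedge d^cy_j$. For $\theta(y)=\log(e^{-2y}+e^{-2s})$ we denote it by $\omega_{j,s}$. It satisfies $\omega_{j,s}\leq C(\omega_M+dy_j\wedge d^cy_j)$, and the two sides are comparable wherever $|y_j-s|$ is bounded.

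\begin{lem}\label{mass}
Fix $i\neq k$ and real numbers $s_j$, and put $\Theta=(\omega_M+\sum_{j\neq i,k}\omega_{j,s_j})^{n-1}$. For $x^0\in\Delta$ and $T^{-1/2}\leq\ell\leq C$,
\[
\int_{\{|x-x^0|\leq\ell\}}\omega_{CY,t}\wedge\Theta\leq C\big(\ell^{\alpha/2}+T^{-\kappa}/\ell\big).
\]
\end{lem}

\begin{proof}
Let $\chi=\chi(x)$ be a cutoff adapted to the balls of radii $\ell$ and $2\ell$ about $x^0$. On its support,
\[
\pm dd^c\chi\leq\frac{C}{\ell T}\Big(\omega_M+\frac1{\ell T}\sum_jdy_j\wedge d^cy_j\Big).
\]
Choose the convex functions $\theta$ above with $\theta''\geq c/\ell T$ on the relevant intervals. We see that $\pm dd^c\chi\leq C\omega'/\ell T$ for a K\"ahler form $\omega'$ in a fixed class.

Let $p^0=\nabla u(x^0)$ and $\varphi=\langle p^0,y\rangle-Tu^*(p^0)$. On the support of $\chi$ we have $\omega_h+dd^c\varphi=w(p^0)\omega_h$. By Cor.~\ref{apriori} and Lemma \ref{Taylor}(2), we also have $|\Phi_t-\varphi|\leq CT(\ell^{1+\alpha/2}+T^{-\kappa})$ there. Integration by parts gives
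\begin{align*}
\int\chi\,\omega_{CY,t}\wedge\Theta&=w(p^0)\int\chi\,\omega_h\wedge\Theta+\int(\Phi_t-\varphi)\,dd^c\chi\wedge\Theta\\
&\leq Cw(p^0)\int\chi\,\omega_M\wedge\Theta+C\big(\ell^{\alpha/2}+T^{-\kappa}/\ell\big).
\end{align*}

Fix a large constant $C_1$. If $\min_j x^0_j\leq C_1\ell$, then $w(p^0)\leq C\ell^\alpha$, while $\int_{X_t}\omega_M\wedge\Theta\leq C$. Otherwise all $y_j$ and $\hat y_k$ exceed $\ell T$ on the support of $\chi$. In logarithmic coordinates, $\omega_M+\sum_{j\neq i,k}\omega_{j,s_j}$ is then at most $Ce^{-2\ell T}\omega_k$ plus a bounded form that does not involve $d\log z_i$. So $\omega_M\wedge\Theta\leq Ce^{-2\ell T}\omega_k^n$, and the first term is negligible.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{descent}]
\emph{Step 1: unit scale.} By a \emph{cube} we mean a ball of fixed small radius in logarithmic coordinates, lying in a region $\{\hat y_k\geq T/(m+3)\}$. On a fixed enlargement of a cube we have $\omega_k\leq C\sum_{j\neq k}\omega_{j,s_j}$ for suitable $s_j$. So the mass of $\omega_{CY,t}$ there is bounded by an intersection number. By Lelong's monotonicity formula, the average of the Euclidean $|\nabla f|^2$ over any sub-ball of radius $\varrho$ is at most $C/(T\varrho^2)$. Thus $\sqrt Tf$ has bounded mean oscillation on each cube, uniformly.

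It follows that the averages $f_Q$ over two intersecting cubes differ by $O(T^{-1/2})$. Moreover, by the John-Nirenberg inequality, $|f-f_Q|\leq r_t$ outside a subset of $Q$ of negligible measure. The set $\{g\leq R\}$ is covered by $O(T^m)$ cubes, and $\mu_t\leq CT^{-m}\omega_k^n$ on each of them. So the union of the exceptional sets is negligible.

\emph{Step 2: a reference chart.} Fix a chart centred at a point of $Y\setminus(F=0)$. After absorbing $-F$ into $z_0$, the hypersurface is $\{z_0\cdots z_m=t\}$ in this chart. For $x\in\Delta$, let $s(x)=C_2\one+(T-(m+1)C_2)x$, where $C_2$ is large. Let $Q_x\subset X_t$ be the set where $|\log|z_j|+s_j(x)|\leq1$ for all $j$, and $z'$ lies in a fixed small ball. Define $\bar f(x)$ as the average of $f$ over $Q_x$ for the flat measure. Extend $\bar f$ to $\R^{m+1}$ by the nearest point projection $\pi$ onto $\Delta$.

We claim that every point with $\hat y_k\geq T/(m+2)$ is joined to the middle of the reference chart by a path of bounded $\omega_k$-length. Let $q\in E_k$, and let $I=\{i:q\in E_i\}$. Since $E_I$ is connected and contains $Y$, a path in $E_I\setminus\bigcup_{j\notin I}E_j$ leads from $q$ to the middle of the chart. Cover this path by finitely many charts. In each of them, move $z'$ along the path, keep $z_i$ fixed for $i\in I\setminus\{k\}$, and solve for $z_k$. This works for all the points in question that are near $q$. The claim follows by compactness of $E_k$.

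Along such a path, the $y_i$ with $i\neq k$ change by a bounded amount. If the starting point $z$ has $g\leq R$, then the endpoint lies within flat distance $CR$ of $Q_{\pi(x(z))}$. So a chain of $O(R)$ cubes joins $z$ to this set. By Step 1, $|f-\bar f\circ x|\leq Cr_t$ outside a negligible set.

\emph{Step 3: the modulus of continuity.} Any two points of $\Delta$ are joined inside $\Delta$ by at most $m$ segments in the directions $e_i-e_k$, of total length comparable to their distance. So we may assume $x'=x+\ell(e_i-e_k)$. By Step 1 we may also assume $\ell\geq1/T$.

Let $\mathcal T$ be the union of the translates of $Q_x$ along the segment, and let $V=z_i\partial_{z_i}-z_k\partial_{z_k}$. The flat volume of $\mathcal T$ is at most $C\ell T$. By Cauchy-Schwarz,
\[
|\bar f(x)-\bar f(x')|^2\leq C\Big(\int_{\mathcal T}|Vf|\Big)^2\leq C\ell\int_{\mathcal T}|V|^2_{\omega_{CY,t}}\leq C\ell\int_{\mathcal T}\omega_{CY,t}\wedge\Theta,
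\]
where $\Theta$ is as in Lemma \ref{mass} with $s_j=s_j(x)$. The last inequality holds because $\omega_M+\sum_{j\neq i,k}\omega_{j,s_j}$ controls $dz'$ and $d\log z_j$ for $j\neq i,k$ on $\mathcal T$, and these $n-1$ forms annihilate $V$.

Let $\kappa$ be the exponent in Lemma \ref{mass}, and apply that lemma with radius $C\max(\ell,T^{-\kappa/2})$. The last integral is at most $C(\ell^{\alpha/2}+T^{-\kappa\alpha/4})$. As $\ell\geq1/T$, this is at most $C\ell^\beta$ with $\beta=\kappa\alpha/4$.
\end{proof}

\subsection{Global $C^0$-estimate}

\begin{prop}\label{keyestimate}
For $\epsilon_t\leq\epsilon\leq\epsilon_0$, we have $\osc_{X_t}(\Phi_t-\phi_{t,\epsilon})\leq CT\epsilon^{1+\kappa}$.
\end{prop}

\begin{proof}
We verify the two hypotheses of Prop.~\ref{stability}, with $C\epsilon$ in place of $\epsilon$. Let $\beta$ be as in Prop.~\ref{descent}, and put $\vartheta(r)=|\sigma|(B(z,r))/\mu_t(B(z,r))$. We always have $\vartheta\leq C$.

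\emph{Balls of radius $r\geq r_t$.} Put $\ell=r^{2/(1+\beta)}$. We claim that $\vartheta(r)\leq C\epsilon/\ell$, and for this we may assume $\ell\geq\epsilon$. Apply Prop.~\ref{descent} to $f=\dist(z,\cdot)$. Let $x^1,\ldots,x^N$ be a maximal $\ell$-separated subset of $\{x\in\Delta:\bar f(x)\leq C_3r\}$, where $C_3$ is large. Up to negligible sets, the preimages under $x$ of the balls of radius $2\ell$ about the $x^j$ cover $B(z,r)$. Likewise the preimages of the disjoint balls of radius $\ell/2$ lie in $B(z,Cr)$, up to negligible sets. By Prop.~\ref{ansatz}(1) and Lemma \ref{volume},
\[
|\sigma|(B(z,r))\leq CN\epsilon\ell^{m-1}+O(e^{-cR}),\qquad N\ell^m\leq C\mu_t(B(z,Cr))+O(e^{-cR}).
\]
The negligible terms can be absorbed, because $\mu_t(B(z,r))\geq cT^{-n}$ and $\epsilon\geq1/T$. The claim follows by volume doubling. Since $2/(1+\beta)\leq2-\beta$, we obtain $\vartheta(r)\leq C\epsilon r^{\beta-2}$.

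\emph{Balls of radius $r<r_t$.} The Bishop-Gromov inequality gives
\[
\vartheta(r)\leq C\min\big(1,(r_t/r)^{2n}\epsilon r_t^{\beta-2}\big).
\]
Put $\beta'=\beta/2n$ and $q=(2-\beta')/2n$, so that $1/2n\leq q\leq1$. We use $\min(1,\tau)\leq\tau^q$ and $\epsilon\geq r_t^2$ to get
\[
\vartheta(r)\leq C(r_t/r)^{2-\beta'}(\epsilon/r_t^2)\,r_t^{\beta q}\leq C\epsilon r^{\beta'-2}.
\]
So (\ref{Morrey}) holds for all radii, with exponent $\beta'$.

\emph{Cancellation.} Let $f$ be $1$-Lipschitz. Since $\int d\sigma=0$, we may assume $|f|\leq C$. Let $\chi$ be the mollification of $\bar f$ at a scale $\tau<1$. Then $|\chi-\bar f|\leq C(\sqrt\tau+r_t)$ and $\norm{\chi}_{C^2}\leq C\tau^{-2}$. By Prop.~\ref{ansatz} and Prop.~\ref{descent},
\[
\Big|\int f\,d\sigma\Big|\leq C\epsilon(\sqrt\tau+r_t)+C\tau^{-2}\epsilon^{1+\kappa}.
\]
Take $\tau=\epsilon^{\kappa/4}$, and recall that $r_t\leq\sqrt\epsilon$. Then (\ref{weak}) holds with $\eta$ a positive power of $\epsilon$.
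\end{proof}

It remains to compare $\phi_{t,\epsilon}$ with $\phi_t$ more accurately than in (\ref{crude}). This is a question about real convex functions, and we answer it by using Prop.~\ref{keyestimate} a second time.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $\epsilon$ and let $t\to0$. Every point of $\Delta$ is a limit of points $x(z_t)$ with $z_t\in X_t$. So Prop.~\ref{keyestimate} and Cor.~\ref{apriori} give
\[
\osc_\Delta(\tilde u_\epsilon-u)\leq C\epsilon^{1+\kappa}.
\]
For $p\in\Delta^\vee$ we have
\[
\Psi_\epsilon(p)=\max_{x\in\Delta}\big(\langle p,x\rangle-\tilde u_\epsilon(x)\big).
\]
Indeed the inequality $\geq$ is immediate, and if $p_k=0$ then equality is attained at the point $\Lambda\nabla u_\epsilon^*(p)+\epsilon e_k\in\Delta$. Hence $\osc_{\Delta^\vee}(\Psi_\epsilon-u^*)\leq C\epsilon^{1+\kappa}$ for all small $\epsilon$.

Now fix a small $t$, and take $\epsilon=\epsilon_t$. By Prop.~\ref{keyestimate} and the first inequality in (\ref{crude}),
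\[
\osc_{X_t}(\Phi_t-\phi_t)\leq CT\epsilon_t^{1+\kappa}=C(\log T)^{4+4\kappa}\,T^{-\kappa}.
\]
The theorem follows after decreasing $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
We return to an arbitrary normalisation of the sections. The shifted ansatz in Theorem \ref{mainthm} is
\[
\tilde\phi_t=\max_{p\in\Delta^\vee}\big(\langle p,y\rangle-Tu^*(p)-\gamma(p)\big).
\]
Let $p$ and $\tilde p$ be maximisers for $\phi_t$ and $\tilde\phi_t$ at a point of $X_t$. Then
\[
-\gamma(p)\leq\tilde\phi_t-\phi_t\leq-\gamma(\tilde p),
\]
so $\osc(\tilde\phi_t-\phi_t)\leq\osc\gamma$. If $y(z_t)/T\to x\in\Int\Delta$, then both maximisers converge to the unique slope $\nabla u(x)$. These slopes are dense in $\Delta^\vee$, so $\osc(\tilde\phi_t-\phi_t)\to\osc\gamma$. The limit formula now follows from Theorem \ref{mainthm}.

Finally, $u^*$ is strictly convex on each face $\{p_k=0\}$ of $\Delta^\vee$, since its gradient is injective. So if $\gamma$ is constant, then $b=0$. Evaluating at $0$ and at the points $-e_i/d_i$ then gives $a=0$.
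\end{proof}

\section{Further discussions}\label{secdiscussion}

\subsection{Meaning of the shift}

The proof of Lemma \ref{volume} shows that, for any normalisation of the sections,
\[
\int_{X_t}|\Omega_t|^2=\text{const}\cdot(T+b)^m\big(1+O(T^{-2}\log^4T)\big).
\]
So $b$ can be read off from the growth of the total volume. The constant $a_i$ is the effective position of the facet $\{x_i=0\}$, once the volume near $Z_i$ is taken into account. The constant $\bar g$ is the average width of the gaps between the chambers. In the picture proposed in \cite[section 7]{Li}, these are the places where Tian-Yau and Ooguri-Vafa type metrics should appear. Theorem \ref{mainthm} says that, at the level of bounded terms in the potential, these regions matter only through their volumes.

\subsection{Open questions}

\begin{itemize}
\item Our exponent $\kappa$ is small, and we have not determined the optimal one. We expect it to depend on the homogeneous optimal transport maps at the corners of $\Delta$, of the kind studied by Collins-Tong \cite{CollinsTong}.
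\item It is natural to ask whether the rate $O(1/|\log|t||)$ holds for every polarised degeneration in the setting of \cite{Licanonical}. We do not prove this. Prop.~\ref{stability} applies in that generality. What is missing is a substitute for Prop.~\ref{ansatz}, whose proof uses the explicit form of the NA CY metric, together with the H\"older regularity used in Prop.~\ref{descent}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BlumLiu} H. Blum, Y. Liu, Valuative independence for Calabi-Yau varieties, arXiv:2604.27890.

\bibitem{BFJ} S. Boucksom, C. Favre, M. Jonsson, Solution to a non-Archimedean Monge-Amp\`ere equation, J. Amer. Math. Soc. 28 (2015).

\bibitem{BJ} S. Boucksom, M. Jonsson, Tropical and non-Archimedean limits of degenerating families of volume forms, J. \'Ec. polytech. Math. 4 (2017).

\bibitem{Caffarelli} L. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, Ann. of Math. 131 (1990).

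\bibitem{CollinsTong} T. Collins, F. Tong, Boundary regularity of optimal transport maps on convex domains, arXiv:2507.05395.

\bibitem{Gigli} N. Gigli, On H\"older continuity-in-time of the optimal transport map towards measures along a curve, Proc. Edinb. Math. Soc. 54 (2011).

\bibitem{Grauert} H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, Ann. of Math. 68 (1958).

\bibitem{JS} Y. Jhaveri, O. Savin, On the regularity of optimal transports between degenerate densities, Arch. Ration. Mech. Anal. 245 (2022), arXiv:2105.04312.

\bibitem{Kolodziej} S. Ko{\l}odziej, The Monge-Amp\`ere equation on compact K\"ahler manifolds, Indiana Univ. Math. J. 52 (2003).

\bibitem{LiLiu} J. Li, Y. Liu, Complete Calabi-Yau metrics on complements of anticanonical divisors with ample components, arXiv:2612.20812.

\bibitem{LiYau} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986).

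\bibitem{Li} Y. Li, Intermediate complex structure limit for Calabi-Yau metrics, arXiv:2305.02258.

\bibitem{Licanonical} Y. Li, Degeneration of Calabi-Yau metrics and canonical basis, arXiv:2505.11087.

\bibitem{LiSYZ} Y. Li, Valuative independence and metric SYZ conjecture, arXiv:2605.00516.

\bibitem{LTdiameter} Y. Li, V. Tosatti, Diameter bounds for degenerating Calabi-Yau metrics, J. Differential Geom. 127 (2024), arXiv:2006.13068.

\bibitem{LTgeneric} Y. Li, V. Tosatti, Generic regularity of intermediate complex structure limits, arXiv:2511.04651.

\bibitem{RWN} J. Ross, D. Witt Nystr\"om, Homogeneous Monge-Amp\`ere equations and canonical tubular neighbourhoods in K\"ahler geometry, arXiv:1403.3282.

\bibitem{Stampacchia} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15 (1965).

\bibitem{SunZhang} S. Sun, R. Zhang, Complex structure degenerations and collapsing of Calabi-Yau metrics, arXiv:1906.03368.

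\bibitem{Vu} D.-V. Vu, Uniform diameter estimates for K\"ahler metrics, arXiv:2405.14680.

\end{thebibliography}

\end{document}
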